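# Linear-time logics – a short proof that the two semantics agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cîrstea's linear-time fixpoint logics are interpreted over coalgebras weighted in a partial semiring, either step by step or by measuring the set of paths that satisfy a formula. We give a short, self-contained proof that the two interpretations agree, under the original assumptions. Both inequalities come from one argument, which follows a supposed failure along a single path. It shows that the step-wise value always lies between the inner and the outer measure of the set of satisfying paths. For tree-shaped executions this set need not be measurable, in which case the original path-based semantics is undefined. Equality with the outer measure then still holds for the boolean, probabilistic and tropical semirings, and we show that it can fail for others.

## 1. Introduction

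A linear-time property of a quantitative system can be evaluated in two ways. One can solve fixpoint equations over the states, as a model checker does, or one can measure the set of executions that have the property. Cîrstea [Cîr24] defines both semantics uniformly, with weights in a partial semiring and with executions that may be words or trees. Her main result, Theorem 6.1, is that they coincide.

The published proof treats the two inequalities by different methods. One uses a translation into parity automata [CSH17], a decomposition of an unfolded product automaton, and three inductions on the number of parities. The other uses nested inductions on formulas. It rests on a delicate product formula for measurable sets (Proposition 5.9), which in turn needs a restricted form of continuity from above (Proposition 5.8).

The present paper replaces all of this by one construction, used twice. Let $P$ be the set of paths from a state $c$ that satisfy $\varphi$, and let $m$ be the outer measure whose restriction to Borel sets defines the path-based semantics. We prove that

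$$m(B)\ \le\ [\![\varphi]\!](c)\ \le\ m(P)\qquad\text{for every Borel set } B\subseteq P .$$

Taking $B=P$ gives the equivalence wherever the path-based semantics is defined, with no new assumption on the semiring, the functor or the coalgebra.

The qualification about definedness is necessary. Proposition 5.13 of [Cîr24] asserts that $P$ is always Borel, but the continuity claim behind it (Remark 2.36) fails for nested fixpoints over trees. Example 7.2 below shows that $P$ can be non-Borel, and that the equality can then be false even for the outer measure.

In outline, the proof runs as follows.

- We compare the two semantics on finite fragments of paths. Both are sums over one-step extensions, so an inequality that fails at a fragment fails at one of its extensions. Iterating produces a path.
- Along this path we give the variables of one fixpoint type ordinal clocks, which run down at each unfolding. Clocks on least fixpoints make the path satisfy a parity condition, and clocks on greatest fixpoints make it violate that condition. Either outcome is contradictory.
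- The boolean instance of the resulting inequalities identifies the parity condition with satisfaction, so no adequacy theorem for games or automata is needed.

The only outside facts used in the main proof are König's lemma and the Knaster–Tarski theorem with its ordinal approximants.

Section 2 fixes the setting, and Section 3 introduces the logics and the clocks. Section 4 constructs the measure, and Section 5 defines the path-based semantics. Section 6 proves the equivalence. Section 7, which the main proof does not need, treats non-measurable sets, and Section 8 concludes.

### Related Work

The closest work is [Cîr24] itself and the corresponding theorem for quantitative parity automata by Cîrstea and Kupke [CK23]. Our detailed comparison is with [Cîr24], the later publication. Its proof sketches how tuples of ordinals extract an accepting path from a non-zero value, and our first inequality can be seen as a quantitative form of that step.

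Related probabilistic results appear in [Mio12, MM15, USH16, GMMS17], and a description of fixpoint values by strategies in absorptive semirings appears in [DGNT19]. That deterministic tree languages can be non-Borel is well known [NW03].

Our tools are classical. Plays are those of model-checking games [Sti95]. Clocks are the signatures of Streett and Emerson [SE89]; see [HSC16] for a lattice-theoretic version and [HKR22] for games with clocks. Lemma 4.1 is Carathéodory's argument, adapted to semirings in [Cîr24]. Shrinking a set while keeping its measure large is borrowed from the proof of Choquet's capacitability theorem [Kec95, §30].

## 2. Preliminaries

### 2.1. Partial Semirings

A *partial commutative semiring* $S$ consists of a partial commutative monoid $(S,+,0)$ and a commutative monoid $(S,\cdot,1)$, such that $s\cdot 0=0$ and multiplication distributes over the sums that exist. Write $r\le s$ if $r+r'=s$ for some $r'$. Multiplication is monotone. Decreasing the terms of a sum keeps it defined and does not increase it. A countable sum is the supremum of its finite partial sums, provided these all exist.

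We work under Assumptions 2.3 and 4.3 of [Cîr24].

**Assumption 2.1.**

- **(A1)** $(S,\le)$ is a complete lattice with top $1$. In each argument, $+$ preserves suprema of increasing sequences and infima of decreasing sequences.
- **(A2)** In each argument, multiplication preserves suprema and non-empty infima.
- **(A3)** For sets $K_i\subseteq S$ ($i\in\omega$), whenever the left side is defined,
$$\sum_i\inf K_i=\inf\Big\{\sum_i s_i \;\Big|\; s_i\in K_i,\ \sum_i s_i\text{ is defined}\Big\}.$$

In (A1), preservation includes existence of the sum at the limit. The examples in [Cîr24] are the boolean semiring, the probabilistic semiring $[0,1]$, and the tropical semiring with its bounded variants.

### 2.2. Coalgebras, Extents and Paths

Let $\Lambda$ be a set of labels with finite arities, and let $F=\coprod_{\lambda\in\Lambda}\mathsf{Id}^{\mathsf{ar}(\lambda)}$. A *transition* over a set $C$ is an element $\tau=(\lambda,d_1,\dots,d_{\mathsf{ar}(\lambda)})$ of $FC$. A *coalgebra* $(C,\gamma)$ gives each state $c\in C$ a finitely supported map $\gamma(c):FC\to S$ whose values have a defined sum. Its *extent* $e\in S^C$ is the greatest fixpoint of

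$$G(p)(c)=\sum_{(\lambda,\vec d)}\gamma(c)(\lambda,\vec d)\prod_i p(d_i).$$

Fix a coalgebra and a state $c$. *Fragments* from $c$ are finite trees in which each node $u$ carries a state $c_u$. The only $0$-fragment is a root carrying $c$. The *frontier* $\partial q$ of an $n$-fragment $q$ is its set of nodes of depth $n$.

An *extension* $q'$ of $q$ is obtained by choosing, for each $u\in\partial q$, a transition $\tau_u$ with $\gamma(c_u)(\tau_u)\ne0$. This transition supplies the label and the children of $u$. The $(n+1)$-fragments are the extensions of the $n$-fragments. Each fragment has finitely many extensions, and exactly one if its frontier is empty.

The *weight* $\mathsf{wt}(q)$ is the product of the weights of the transitions in $q$. For any maps $g_u:FC\to S$, distributivity gives

$$\mathsf{wt}(q)\prod_{u\in\partial q}\ \sum_\tau\gamma(c_u)(\tau)\,g_u(\tau)\;=\;\sum_{q'\text{ extends }q}\mathsf{wt}(q')\prod_{u\in\partial q}g_u(\tau_u).\tag{2.1}$$

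A *path* is a sequence $t=(q_0,q_1,\dots)$ of successive extensions of the $0$-fragment, viewed as one finite or infinite tree. The *cylinder* $[q]$ is the set of paths through $q$. Cylinders generate a topology on the set $\mathsf{Paths}_c$ of paths from $c$, which is compact by König's lemma. Its clopen sets are the finite unions of cylinders.

## 3. Quantitative Fixpoint Logics and Ordinal Clocks

**Definition 3.1** (Step-wise semantics [Cîr24]). Formulas are given by

$$\varphi::=\top\ \mid\ x\ \mid\ \bigsqcup_{\lambda\in L}\langle\lambda\rangle(\varphi_{\lambda,1},\dots,\varphi_{\lambda,\mathsf{ar}(\lambda)})\ \mid\ \mu x.\varphi\ \mid\ \nu x.\varphi,$$

with $L\subseteq\Lambda$ finite. Formulas of the third kind are *modal*; they include $\bot$, for $L=\emptyset$. Given a valuation $V$ of the variables in $S^C$, put $[\![\top]\!]^V=e$ and $[\![x]\!]^V=V(x)$. Interpret $\mu$ and $\nu$ as least and greatest fixpoints in $S^C$. The value of a modal formula at a state $d$ is

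$$\sum_{(\lambda,\vec d),\ \lambda\in L}\gamma(d)(\lambda,\vec d)\prod_i[\![\varphi_{\lambda,i}]\!]^V(d_i).$$

**Remark 3.2.** As at the end of [Cîr24, §3], we eliminate binders whose body is a variable. Replacing $\mu x.x$ by $\bot$, and $\mu x.y$ or $\nu x.y$ by $y$ when $y\neq x$, changes no semantics. Reading $\nu x.x$ as $\top$ is a convention of that paper which the theorem requires: otherwise this formula would have value $1$ at a state with no paths.

Fix a closed formula $\varphi$ without such binders. Replace each $\top$ by $\nu z.\bigsqcup_{\lambda\in\Lambda}\langle\lambda\rangle(z,\dots,z)$, which restates the definition of $e$. An infinite $\Lambda$ does no harm here, since there are still finitely many distinct subformulas. Rename variables so that each $x$ has one binder, written $\eta x.\varphi_x$ with $\eta\in\{\mu,\nu\}$.

There are three kinds of *move* between formulas:

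$$\eta x.\varphi_x\to x,\qquad x\to\varphi_x,\qquad \bigsqcup_{\lambda\in L}\langle\lambda\rangle(\varphi_{\lambda,1},\dots)\to\varphi_{\lambda,i}.$$

The first two are *silent*, and the third is a *$(\lambda,i)$-move*. As no $\varphi_x$ is a variable, silent moves lead from any formula to a modal one in finitely many steps. A *play* is a sequence of moves starting at $\varphi$. A variable *dominates* a play if it occurs infinitely often in it while its binder occurs only finitely often.

**Lemma 3.3.** *Every infinite play is dominated by some variable.*

*Proof.* Among the formulas occurring infinitely often, take $\psi$ of greatest syntactic height. Some move leads to $\psi$ from a formula that also occurs infinitely often. This move does not lower the height, so it has the form $x\to\varphi_x=\psi$. The binder of $x$ is higher than $\psi$, so it occurs finitely often. ∎

We now attach ordinals to plays, in one of two *modes*. In mode $\mu$, the $\mu$-variables are *timed* and $\operatorname{opt}$ means $\sup$. In mode $\nu$, the $\nu$-variables are timed and $\operatorname{opt}$ means $\inf$.

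For monotone $f:S^C\to S^C$, define $f^\beta=\operatorname{opt}_{\delta<\beta}f(f^\delta)$. Fix an ordinal $\Omega$ of cardinality greater than $|S^C|$. Then $f^\Omega$ is the least or the greatest fixpoint of $f$, according to the mode.

**Definition 3.4** (Clock, token). A *clock* $\alpha$ gives each timed variable an ordinal $\le\Omega$. It determines a valuation $V_\alpha$, defined from the outermost variable inwards. Let $f_x(p)=[\![\varphi_x]\!]^{V_\alpha[p/x]}$, which depends only on variables bound further out than $x$. If $x$ is timed, put $V_\alpha(x)=f_x^{\alpha(x)}$. Otherwise let $V_\alpha(x)$ be the fixpoint of $f_x$ named by the binder of $x$.

A *token* is a pair $\theta=(\psi,\alpha)$, where $\psi$ is a subformula or variable of $\varphi$. Its *value* is $|\theta|=[\![\psi]\!]^{V_\alpha}$. Tokens move as their formulas do, and the clock changes only in the following two cases, for timed $x$:

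- the move $\eta x.\varphi_x\to x$ resets $\alpha(x)$ to $\Omega$;
- the move $x\to\varphi_x$ replaces $\alpha(x)$ by any strictly smaller ordinal, and is impossible if $\alpha(x)=0$.

Let $N(\theta)$ be the set of tokens with a modal formula that are reachable from $\theta$ by zero or more silent moves.

**Lemma 3.5.**

1. *A play made by a token is not dominated by a timed variable.*
2. *$|\theta|=\operatorname{opt}\{\,|\theta'| : \theta'\in N(\theta)\}$ for every token $\theta$.*
3. *In mode $\mu$, $|\theta|\le e$ for every token $\theta$.*

*Proof.* (1) After its last reset, the ordinal of such a variable would decrease infinitely often.

(2) The move $\eta x.\varphi_x\to x$ preserves the value, as does $x\to\varphi_x$ for untimed $x$. For timed $x$, the token $(x,\alpha)$ has value $f_x^{\alpha(x)}$, and its successors have the values $f_x(f_x^\delta)$ for $\delta<\alpha(x)$. So each non-modal token has as its value the $\operatorname{opt}$ of the values of its successors. Induct on the number of silent moves left.

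(3) Let $p$ be the supremum of all token values. Every modal token has value at most $G(p)$. By (2), $p\le G(p)$, and hence $p\le e$. ∎

## 4. Semiring-Valued Measures on Paths

For a fragment $q$, put

$$w(q)=\mathsf{wt}(q)\prod_{u\in\partial q}e(c_u).$$

By (2.1) and $e=G(e)$, the value $w(q)$ is the sum of $w(q')$ over the extensions $q'$ of $q$. If $[q]$ is empty, König's lemma shows that the iterated extensions of $q$ die out, so $w(q)=0$.

We can therefore define $w(E)$ for clopen $E$ by writing $E$ as a union of cylinders of $n$-fragments and adding their values. The sum exists because it is part of a sum equal to $e(c)$. It is independent of the representation, and $w$ is finitely additive.

A *cover* of $A\subseteq\mathsf{Paths}_c$ is a sequence of disjoint clopen sets $E_i$ whose union contains $A$. Its *cost* is $\sum_i w(E_i)$. Let $m(A)$ be the infimum of the costs of the covers of $A$.

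The restriction of $m$ to Borel sets is the measure $\mu_\gamma$ of [Cîr24, Definition 5.4]. That definition also allows fragments of non-uniform depth. Expanding their leaves by $e=G(e)$ shows that they give the same clopen sets and the same values.

**Lemma 4.1.** *The function $m$ is monotone, agrees with $w$ on clopen sets, and is countably additive on Borel sets. In particular, $m(\bigcup_jA_j)=\sup_j m(A_j)$ for increasing Borel sets $A_j$.*

*Proof.* Monotonicity is clear, and agreement with $w$ follows from compactness.

Next, $m(\bigcup_iA_i)\le\sum_im(A_i)$ whenever the sum is defined. Indeed, choose covers of the $A_i$ whose costs have a defined sum. Merging them and removing overlaps gives a cover of $\bigcup_iA_i$ costing no more than that sum. Now apply (A3).

Call $E$ *splitting* if $m(A\cap E)+m(A\setminus E)$ is defined and equal to $m(A)$ for all $A$. By subadditivity, it suffices that the sum be defined and at most $m(A)$. Clopen sets are splitting, since they cut any cover of $A$ into covers of the two parts.

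Splitting sets are clearly closed under complement. They are closed under intersection because

$$m(A)=m(A\cap E\cap E')+m((A\cap E)\setminus E')+m(A\setminus E),$$

where the last two terms add up to $m(A\setminus(E\cap E'))$.

Finally, let $E$ be the union of disjoint splitting sets $E_i$. Then $m(A)\ge\sum_{i<n}m(A\cap E_i)+m(A\setminus E)$ for every $n$. By (A1) and subadditivity,

$$m(A)\ \ge\ \sum_im(A\cap E_i)+m(A\setminus E)\ \ge\ m(A\cap E)+m(A\setminus E)\ \ge\ m(A).$$

Thus the splitting sets form a σ-algebra, and the case $A=E$ gives countable additivity. ∎

The next lemma lets us steer a path into a given Borel set by countably many choices.

**Lemma 4.2.** *For each Borel set $B$ there are increasing sequences $(D_{k,j})_{j\in\omega}$ of Borel sets, one for each $k\in\omega$ and each with union $\mathsf{Paths}_c$, with the following property. Let $t=(q_n)_n$ be a path and let $B\supseteq B_0\supseteq B_1\supseteq\cdots$ be non-empty sets. If, for all $n$, $B_n\subseteq[q_n]$ and $B_{n+1}\subseteq D_{n,j}$ for some $j$, then $t\in B$.*

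*Proof.* The set $B$ is built from clopen sets by a countable, well-founded expression in complements and countable unions, since the sets so built form a σ-algebra. List the unions in this expression as $A_k=\bigcup_jA_{k,j}$, padding the list with empty sets if necessary. Put

$$D_{k,j}=(\mathsf{Paths}_c\setminus A_k)\cup A_{k,0}\cup\dots\cup A_{k,j}.$$

We claim that for each set $A$ in the expression and all large $n$, we have $B_n\subseteq A$ if $t\in A$, and $B_n\cap A=\emptyset$ if $t\notin A$.

This holds for clopen $A$ because $B_n\subseteq[q_n]$, and it passes to complements. Consider a union $A_k$. If $t$ lies in some $A_{k,j}$, then eventually $B_n\subseteq A_{k,j}$. Otherwise take $j$ with $B_{k+1}\subseteq D_{k,j}$. Eventually $B_n$ misses each of $A_{k,0},\dots,A_{k,j}$, and so misses $A_k$.

The claim for $A=B$ gives $t\in B$, since $\emptyset\ne B_n\subseteq B$. ∎

## 5. Path-Based Semantics and Marked Fragments

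The paths from all states form a coalgebra over the boolean semiring. Each path has one transition, of weight $1$, given by its root label and its immediate subtrees. On this coalgebra, Definition 3.1 is the usual two-valued semantics. We write $t\models\varphi$ when it gives $\varphi$ the value $1$ at $t$.

**Definition 5.1** (Path-based semantics [Cîr24]). Let $\mathsf{Paths}_c(\varphi)=\{t\in\mathsf{Paths}_c\mid t\models\varphi\}$. When this set is Borel, the *path-based value* of $\varphi$ at $c$ is $m(\mathsf{Paths}_c(\varphi))$.

**Definition 5.2** (Acceptance). A *play on a path* $t$ starts at the root and stays at its current node during silent moves. It may make a $(\lambda,i)$-move only at a node labelled $\lambda$, and then passes to the $i$th child. It is *stuck* if it reaches a modal formula at a node whose label is outside that formula's set $L$. The path is *accepted* if no play on it is stuck or dominated by a $\mu$-variable. Let $\mathsf{Acc}$ be the set of accepted paths from $c$.

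To follow all plays on a path at once, we place tokens on a frontier.

**Definition 5.3** (Marking). A *marking* of $q$ is a partial map $M$ from $\partial q$ to tokens. Its value is

$$\mathsf{val}(q,M)=\mathsf{wt}(q)\prod_{u\in\operatorname{dom}M}|M(u)|(c_u).$$

Suppose all tokens of $M$ are modal. An extension $q'$ *fits* $M$ if each marked node receives a label $\lambda$ in the set $L$ of its token. In that case, let $M^{q'}$ be the marking of $q'$ which places on the $i$th child of each marked node the result of the $(\lambda,i)$-move.

**Lemma 5.4.** *If all tokens of $M$ are modal, then*

$$\sum_{q'\text{ fits }M}\mathsf{val}(q',M^{q'})\ \le\ \mathsf{val}(q,M),$$

*with equality if $M$ is total.*

*Proof.* Apply (2.1). For a marked node $u$, let $g_u(\lambda,\vec d)=\prod_i|\theta_{\lambda,i}|(d_i)$ if $\lambda\in L$, where $\theta_{\lambda,i}$ results from $M(u)$ by the $(\lambda,i)$-move, and let $g_u(\lambda,\vec d)=0$ otherwise. For an unmarked node let $g_u=1$. The right side of (2.1) is then the displayed sum. On the left, a marked node contributes $|M(u)|(c_u)$, and an unmarked node contributes at most $1$. ∎

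## 6. Equivalence of the Two Semantics

**Theorem 6.1.** *Let $S$ satisfy Assumption 2.1, let $c$ be a state of a coalgebra, and let $\varphi$ be a closed formula. For every Borel set $B\subseteq\mathsf{Paths}_c(\varphi)$,*

$$m(B)\ \le\ [\![\varphi]\!](c)\ \le\ m(\mathsf{Paths}_c(\varphi)).$$

*In particular, the path-based value equals the step-wise value whenever it is defined.*

*Proof.* We first prove both inequalities with $\mathsf{Acc}$ in place of $\mathsf{Paths}_c(\varphi)$. Each time we build a path $t=(q_n)_n$ with markings $M_n$ of $q_n$. The marking $M_0$ places $\varphi$, with any clock, on the root, so that $\mathsf{val}(q_0,M_0)=[\![\varphi]\!](c)$.

**Step 1: $[\![\varphi]\!](c)\le m(\mathsf{Acc})$.** By the definition of $m$, it suffices to show $[\![\varphi]\!](c)\le m(U)$ for every open $U\supseteq\mathsf{Acc}$. Suppose this fails for some $U$. Working in mode $\mu$, we keep $M_n$ total and maintain

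$$\mathsf{val}(q_n,M_n)\not\le m(U\cap[q_n]).\tag{6.1}$$

Round $n$ has two parts.

- **(a)** Consider the tokens $\theta$ of $M_n$ one at a time. By Lemma 3.5(2) and (A2), the left side of (6.1) is the supremum of the values obtained on replacing $\theta$ by a member of $N(\theta)$. So some replacement preserves (6.1). Call the resulting modal marking $M$.
- **(b)** By Lemma 5.4, the left side is now the sum of $\mathsf{val}(q',M^{q'})$ over the fitting extensions $q'$. The right side is at least the corresponding sum of $m(U\cap[q'])$. So some fitting $q'$ preserves (6.1). Put $q_{n+1}=q'$ and $M_{n+1}=M^{q'}$.

All markings are total, so every play on $t$ is made by the chosen tokens. No play is stuck, and by Lemma 3.5(1) none is dominated by a $\mu$-variable. Thus $t\in\mathsf{Acc}\subseteq U$, and $[q_n]\subseteq U$ for some $n$. Lemma 3.5(3) now gives

$$\mathsf{val}(q_n,M_n)\le w(q_n)=m(U\cap[q_n]),$$

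contradicting (6.1).

**Step 2: $m(B)\le[\![\varphi]\!](c)$ for Borel $B\subseteq\mathsf{Acc}$.** Suppose this fails, and take the sets $D_{k,j}$ of Lemma 4.2. Working in mode $\nu$, we also build Borel sets $B=B_0\supseteq B_1\supseteq\cdots$ with $B_n\subseteq[q_n]$, and maintain

$$m(B_n)\not\le\mathsf{val}(q_n,M_n).\tag{6.2}$$

Round $n$ has three parts.

- **(a)** Consider the tokens $\theta$ of $M_n$ one at a time. If $N(\theta)$ is empty, then $|\theta|=1$ by Lemma 3.5(2), and we remove $\theta$. Otherwise, by that lemma and (A2), the right side of (6.2) is the infimum of the values obtained on replacing $\theta$ by a member of $N(\theta)$. So some replacement preserves (6.2). Call the resulting modal marking $M$.
- **(b)** If an extension $q'$ does not fit $M$, every path through it has a stuck play, so $[q']$ misses $B$. Hence $m(B_n)$ is the sum of $m(B_n\cap[q'])$ over the fitting $q'$. By Lemma 5.4, some fitting $q'$ has $m(B_n\cap[q'])\not\le\mathsf{val}(q',M^{q'})$. Put $q_{n+1}=q'$ and $M_{n+1}=M^{q'}$.
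- **(c)** By Lemma 4.1, $m(B_n\cap[q'])=\sup_j m(B_n\cap[q']\cap D_{n,j})$. So for some $j$, the set $B_{n+1}=B_n\cap[q']\cap D_{n,j}$ preserves (6.2).

By (6.2), no $B_n$ is empty. Lemma 4.2 therefore gives $t\in B\subseteq\mathsf{Acc}$. No $M_n$ is empty either, since that would give

$$m(B_n)\le w(q_n)\le\mathsf{wt}(q_n)=\mathsf{val}(q_n,M_n).$$

So the marked nodes form an infinite, finitely branching subtree of $t$. By König's lemma it has an infinite branch, along which the tokens make an infinite play on $t$. Some variable dominates this play by Lemma 3.3, and it is a $\mu$-variable by Lemma 3.5(1). This contradicts $t\in\mathsf{Acc}$.

**Step 3: $\mathsf{Acc}=\mathsf{Paths}_c(\varphi)$.** Steps 1 and 2 hold for every admissible semiring and every coalgebra. Apply them to the boolean coalgebra of paths from Section 5, at a state $t$. There is exactly one path from this state. It has measure $1$, and it has the same labels, hence the same plays, as $t$. The two inequalities therefore say that $t\models\varphi$ if and only if $t$ is accepted. ∎

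## 7. Non-Measurable Sets of Paths

When $P=\mathsf{Paths}_c(\varphi)$ is not Borel, one can still ask whether $[\![\varphi]\!](c)$ equals the outer measure $m(P)$. The answer is positive for every example semiring of [Cîr24].

**Proposition 7.1.** *We have $[\![\varphi]\!](c)=m(P)$ for all closed $\varphi$ in each of the following cases:*

1. *all arities are at most $1$;*
2. *$S$ is the probabilistic semiring;*
3. *$S$ is totally ordered and $+$ is the maximum for $\le$, as in the boolean, tropical and bounded tropical semirings.*

*Proof.* We use $P=\mathsf{Acc}$.

(1) Each path has one maximal play, whose first $n$ moves are determined by a fragment. Being stuck and being dominated by a given variable are thus Borel conditions, so $P$ is Borel.

(2) The paths with a stuck play form an open set. The paths with a play dominated by a $\mu$-variable form the projection of a Borel set of pairs (path, infinite play). So the complement of $P$ is analytic. By Lusin's theorem, analytic subsets of a Polish space are measurable for the completion of every finite Borel measure [Kec95, Theorem 21.10]. Hence some Borel $B\subseteq P$ has $m(B)=m(P)$, and Theorem 6.1 applies.

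(3) Suppose $r=[\![\varphi]\!](c)<m(P)$. Choose $s$ strictly between these two values if possible, and otherwise put $s=r$. For $t=(q_n)_n\in P$, Theorem 6.1 gives $\inf_n w(q_n)=m(\{t\})\le r$. So $w(q_n)\le s$ for some $n$. Taking the first such fragment of each $t\in P$ gives a cover of $P$ of cost at most $s<m(P)$, a contradiction. ∎

Assumption 2.1 alone does not suffice.

**Example 7.2.** By a *tree* we mean here a prefix-closed set $T\subseteq\omega^*$ containing the empty word $\varepsilon$. Let $X$ be the set of trees without an infinite branch, with the topology generated by the sets $O_v=\{T\in X\mid v\notin T\}$ for $v\in\omega^*$. Let $S$ be the semiring of open sets, with union as sum and intersection as product. Infima are interiors of intersections.

*The assumptions hold.* Only the inclusion $\supseteq$ in (A3) needs proof; the clause on infima in (A1) is a special case of (A3). Suppose $T\in X$ lies in no $\inf K_i$. List the words outside $T$ as $v_0,v_1,\dots$. The sets $W_k=O_{v_0}\cap\dots\cap O_{v_k}$ form a neighbourhood base at $T$.

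Fix $k$. For each $i$ choose $s_i\in K_i$ and $T_i\in W_{k+i}\setminus s_i$, and put $T'=\bigcup_iT_i$. An infinite branch of $T'$ would pass through some $v_j$. Only finitely many $T_i$ contain $v_j$, and the branch eventually leaves all of them. So there is no such branch, and $T'\in W_k$.

Open sets are closed under passing to smaller trees, so $T'\notin\bigcup_is_i$. Thus the open set on the right of (A3) contains no $W_k$, and hence does not contain $T$.

*The coalgebra.* Take a unary label $a$, a binary label $b$, and $C=\omega^*\times\omega$. The state $(v,n)$ has two transitions:

- an $a$-transition to $(v,n+1)$, of weight $O_{vn}$;
- a $b$-transition to the pair $((vn,0),(v,n+1))$, of weight $X$.

The extent is $X$ everywhere. Paths from $c=(\varepsilon,0)$ correspond to trees $T$: at $(v,n)$, the label $b$ puts $vn$ into $T$ and the label $a$ leaves it out. Let

$$\varphi=\mu x.\nu y.\big(\langle a\rangle y\sqcup\langle b\rangle(x,y)\big).$$

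*The outer measure is $1$.* Plays dominated by $x$ correspond to infinite branches of $T$, so $P$ corresponds to $X$. For $T\in X$, every fragment $q$ of its path has $T\in w(q)$. Hence every cover of $P$ costs $X$, and $m(P)=X$.

*The step-wise value is $0$.* Interpret $x$ by $p(v,n)=O_v$. The inner fixpoint $r$ then satisfies $r(v,n)=O_{vn}\cap r(v,n+1)$, so $r(v,n)\subseteq O_{vk}$ for all $k\ge n$. If $v\in T$, every neighbourhood of $T$ contains $T\cup\{vk\}$ for all large $k$, so $T$ is not in the open set $r(v,n)$. Thus $r\le p$, and therefore $[\![\varphi]\!]\le p$. In particular, $[\![\varphi]\!](c)\subseteq O_\varepsilon=\emptyset$.

So $[\![\varphi]\!](c)\ne m(P)$. By Theorem 6.1, this also shows that $P$ is not Borel.

## 8. Conclusions and Future Work

The equivalence of the step-wise and path-based semantics follows from tracing a failed inequality along one path, once with clocks on least fixpoints and once with clocks on greatest fixpoints. The proof uses the original assumptions and covers every case in which the path-based semantics is defined. It extends to non-Borel sets for the standard semirings, and Example 7.2 rules out such an extension by outer measure in general.

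We leave open whether Assumption 2.1 forces $[\![\varphi]\!](c)$ to equal the inner measure of $\mathsf{Paths}_c(\varphi)$, that is, the supremum of $m(B)$ over its Borel subsets.
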